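# Promptness and fairness in stochastic games: deciding quantified time bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In parametric LTL, temporal operators carry time bounds that are left unspecified. Prompt LTL is the case of a single, existentially quantified deadline. We study controller synthesis for these logics in finite concurrent stochastic games, a model that includes Markov chains, Markov decision processes and turn-based games.

We prove that one can decide whether the optimal probability of a formula meets a rational threshold, when the bounds are quantified by an arbitrary prefix. Under fairness, where the formula must hold almost surely, the problem is 2EXPTIME-complete, as it is for LTL. We also show that the limit of the optimal probability, as the bounds tend to infinity in any given order, is the value of one stochastic parity game of doubly exponential size.

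The main tool turns a comparison between the values of a stochastic game and a given vector into a two-player game without probabilities, where pumping arguments apply.

## 1 Introduction

An LTL specification can require that a request is answered, but puts no limit on the delay. Designers usually want such a limit, and rarely know its value in advance. Parametric LTL [1] therefore provides operators $\mathsf F_{\le k}$ and $\mathsf G_{\le l}$, whose bounds are variables. Prompt LTL [19] keeps only $\mathsf F_{\le k}$ and asks whether some $k$ works.

**Promptness and fairness.** In a probabilistic system, the bounds are fixed first and the probability of the formula is measured afterwards. A formula holds *fairly* if this probability is $1$. The order of these two steps has visible effects on very small systems.

**Example 1.** A message is sent, and at each later step it is acknowledged with probability $1/2$.

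- The formula $\mathsf F_{\le k}\,\mathsf{Ack}$ has probability $1-2^{-k}$. The limit is $1$, and no bound attains it.
- If a new message follows each acknowledgment, then $\mathsf G\,\mathsf F_{\le k}\,\mathsf{Ack}$ has probability $0$ for all $k$, although $\mathsf G\,\mathsf F\,\mathsf{Ack}$ holds almost surely.
- The formula $\mathsf F_{\le k}\,\mathsf{Ack}\lor\mathsf G_{\le l}\,\neg\mathsf{Ack}$ has probability $1$ iff $k\ge l$. It holds fairly under the prefix $\forall l\,\exists k$, and not under $\exists k\,\forall l$. Both iterated limits of its probability equal $1$.

Thus the limit is not obtained by erasing the bounds, and knowing the limit does not settle a threshold question.

**Bounds in games.** Without probabilities, synthesis is 2EXPTIME-complete for Prompt LTL [19]. The same holds for parametric LTL when all bounds are existential or all are universal [23], and for assume-guarantee specifications, whose prefix is $\forall\exists$ [16]. Longer alternations of bounds have been studied over finite words [10].

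**Bounds under probabilities.** For Markov chains, Chakraborty and Katoen [5] treat the thresholds $>0$ and $=1$ for formulas with bounded eventualities. They treat arbitrary thresholds for reachability and Büchi formulas. Busatto-Gaston, Oualhadj, Tible and Varacca [4] determine the complexity of fair model checking for the prompt Muller fragment. They also compute satisfaction probabilities for a prefix-independent variant, the *initialized* fragment, and propose controller synthesis as the next step.

With a controller, results exist for particular objectives: finitary parity and Streett conditions in turn-based stochastic games [6], and window conditions in Markov decision processes [3]. Fair Prompt LTL synthesis in turn-based games can be approached by combining the colouring technique of [19] with the finite-memory results of [9]. To our knowledge, the quantitative problem for full Prompt LTL was open even for Markov chains.

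**Contributions and organisation.** We solve the synthesis problem for the whole of parametric LTL, with any quantifier prefix, in concurrent stochastic games. Table 1 lists the results.

| Question | Earlier results for these logics | Concurrent stochastic games, any prefix |
|---|---|---|
| Threshold | Markov chains, fragments [5] | decidable (Thm. 17) |
| Fair | two-player games, prefixes $\exists$, $\forall$, $\forall\exists$ [16, 19, 23]; Markov chains, prefix $\exists$ [4, 5] | 2EXPTIME-complete (Thm. 13) |
| Limit value | Markov chains, fragments [4, 5] | value of a computable parity game (Thm. 12) |

*Table 1. Summary of the results.*

The usual way to bound a waiting time is to pump a finite-memory strategy [17, 19]. In concurrent games this fails, because nearly optimal strategies may need infinite memory [12]. Section 3 removes this obstacle: it builds a two-player game that records where a given vector of probabilities can be improved. The construction is local, so it commutes with the addition of counters.

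Section 4 translates formulas into counters and carries out the pumping. Section 5 treats limit values and fair synthesis. Section 6 treats exact thresholds, where the difficult case is a threshold equal to the limit.

## 2 Preliminaries

**Stochastic games.** A *game* has a finite set $S$ of states. Some states are *terminal*: they end the play with a payoff in $[0,1]$. At any other state, Eve and Adam simultaneously choose among finitely many actions, and the pair of actions determines the distribution of the next state. A game is *turn-based* if at most one player has a choice at each state. It is a *Markov decision process* (MDP) if Adam never has a choice.

Strategies are randomised and observe all past states and actions. By Kuhn's theorem, private random memory adds no power. An infinite play pays $1$ if it satisfies the objective and $0$ otherwise. The *value* is the supremum of the expected payoffs that Eve can guarantee. All our games are determined [20], so arguments can be dualised by exchanging the players.

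An input game $\mathcal G$ has rational probabilities, an initial state, states labelled by sets of atomic propositions, and no terminal state.

**Parametric LTL.** Formulas are generated by
$$\varphi::=\alpha\mid\neg\alpha\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf R\,\varphi\mid\mathsf F_{\le k_j}\varphi\mid\mathsf G_{\le k_j}\varphi .$$
As in [1], each of the parameters $k_1,\dots,k_m$ is used with only one of the last two operators. At position $i$, these operators require their argument at some, respectively every, position of $[i,i+k_j]$. We write $|\varphi|$ for the number of subformulas, and $\varphi(k)$ for the instance given by $k\in\mathbb N^m$.

**Problem 2 (Threshold synthesis).** Given $\mathcal G$, $\varphi$, quantifiers $Q_j\in\{\exists,\forall\}$, a rational $q$ and ${\bowtie}\in\{\ge,>\}$, decide whether
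$$Q_1k_1\cdots Q_mk_m:\quad \mathrm{val}(\mathcal G,\varphi(k))\bowtie q .$$

**Problem 3 (Fair synthesis).** Given $\mathcal G$, $\varphi$ and the quantifiers, decide whether
$$Q_1k_1\cdots Q_mk_m:\quad\text{Eve has a strategy that ensures }\varphi(k)\text{ almost surely.}$$

**Large bounds.** Increasing an $\mathsf F$-parameter helps Eve, and increasing a $\mathsf G$-parameter helps Adam. Hence a universal $\mathsf F$-parameter or an existential $\mathsf G$-parameter can be set to $0$. Each remaining quantifier is equivalent to "for all sufficiently large". We assume that at least one remains, since otherwise the formula is in LTL.

A property holds *eventually* if it holds for all large $k_1$, then all large $k_2$, and so on. Suppose it is monotone in each variable, in either direction. Then either it or its negation holds eventually, and substituting $2k_j+1$ for some of the $k_j$ does not change which.

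Likewise, a bounded function that is monotone in each variable has an iterated limit $\lim_{k_1\to\infty}\cdots\lim_{k_m\to\infty}$. This limit is invariant under the same substitutions, and the function is eventually within any given distance of it. The iterated limit of the values is called the *limit value*.

**Parity games and fixed points.** In a parity game, Eve wants the largest priority seen infinitely often to be even.

Let $V$ be finite, and order $\mathbb R^V$ pointwise. A map $\Psi:(\mathbb R^V)^{j+1}\to\mathbb R^V$ is *non-expansive* if it is monotone and if adding a constant $c\ge0$ to all its arguments increases the result by at most $c$. For an interval $I=[x,h]$ of $\mathbb R^V$, put
$$N_I(\Psi)=\sigma_jy_j\cdots\sigma_0y_0.\ \max\bigl(x,\min(h,\Psi(y_j,\dots,y_0))\bigr),$$
where $\sigma_i$ is the greatest fixed point for even $i$ and the least for odd $i$. If $\Psi$ has no argument, only the truncation remains. The vector $N_I(\Psi)$ is monotone in $x$, $h$ and $\Psi$. We write $\Psi(z,\cdot)$ for $\Psi$ with its first argument fixed to $z$.

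Given $F:\mathbb R^V\to\mathbb R^V$ and priorities $p:V\to\{0,\dots,D\}$, with $D\ge2$ even, let
$$F^p(y_D,\dots,y_0)(u)=F(y_{p(u)})(u).$$

For a non-terminal state $s$, consider the matrix game whose entries are the expectations of $y$ at the next state. Let $\mathrm{Pre}_s(y)$ be the minimum of $1$ and its value. The *one-step operator* of a game is $F(y)(s)=\mathrm{Pre}_s(y)$ at non-terminal states, and the payoff at terminal ones. It is non-expansive.

**Theorem 4 (de Alfaro and Majumdar [14]).** *The value vector of a stochastic parity game with one-step operator $F$ is $N_{[0,1]}(F^p)$.*

Terminal payoffs fit this theorem as lotteries between a winning and a losing sink. The formula makes values first-order definable over the real field from the probabilities and payoffs. This theory is decidable [22].

**Lemma 5.** *Let $\Psi$ be monotone and let $J\subseteq I$ be intervals. If $N_I(\Psi)\in J$, then $N_J(\Psi)=N_I(\Psi)$.*

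The proof is in Appendix A. In particular, making some states terminal, with their values as payoffs, changes no value. We call this *freezing* them.

## 3 From values to two-player games

A *system* is a tuple $(V,F,p,x)$, with $F$ non-expansive, $p:V\to\{0,\dots,D\}$ and $x\in\mathbb R^V$.

**Definition 6.** For $\eta>0$, a set $U\subseteq V$ is *$\eta$-stable* if $z=x+\eta1_U$ satisfies $N_{[x,z]}(F^p)=z$.

Stable sets certify improvements over $x$. Suppose that $F$ is the one-step operator of a game with value vector $v$, and that $0\le x\le v$. Then
$$U\text{ is }\eta\text{-stable}\ \Longrightarrow\ x+\eta1_U\le v.\tag{1}$$
Indeed, $F\le1$ gives $z\le1$, so $z=N_{[x,z]}(F^p)\le N_{[x,1]}(F^p)=v$ by Lem. 5.

Now fix numbers
$$0=\gamma_{D+1}<\gamma_{D-1}<\dots<\gamma_1<\gamma_0<\gamma_2<\dots<\gamma_D=\eta.\tag{2}$$
Let $i\mapsto i^*$ be the map that fixes $0$ and exchanges $1$ with $2$, $3$ with $4$, and so on. The *abstraction* of the system is the following two-player parity game. At $u\in V$:

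1. Eve picks a labelling $\lambda:V\to\{0,\dots,D+1\}$ that is *admissible*, meaning that $F(x+\gamma_\lambda)(u)\ge x(u)+\gamma_0$. Here $\gamma_\lambda(t)=\gamma_{\lambda(t)}$.
2. Adam picks $t$ with $\lambda(t)\ne D+1$. The play moves to $t$ with priority $\max(p(u),\lambda(t)^*)$.

A player who cannot move loses. Intuitively, Eve must secure a surplus $\gamma_0$ over $x$, and she declares how much she needs from each successor. Asking for more than $\gamma_0$ costs her an odd priority, and asking for less earns an even one.

The rest of the section proves the following.

**Proposition 7.** *Let $\eta>0$, and consider finitely many systems with the same $D$. There are numbers as in (2) such that, in each of these systems, Eve wins the abstraction from $u$ iff $u$ belongs to an $\eta$-stable set.*

The abstraction is a finite relative of Martin's auxiliary game [20], and it resembles the gadgets used for almost-sure winning [7]. The numbers $\gamma_i$ come from a hierarchy of scales, as do the discount factors in [13].

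### 3.1 Removing one fixed point

The next lemma looks at the coordinates where a gap is largest. For a single fixed point of a non-expansive map, this idea is developed by Baldan, Eggert, König and Padoan [2]. The truncations allow us to iterate it through alternating fixed points.

**Lemma 8.** *Let $\Psi$ be non-expansive, with first variable of even index, and let $v=N_{[x,h]}(\Psi)$.*

*(a) If $v\ne x$, there is a non-empty $U$ such that, for all small $\eta>0$, the vector $z=x+\eta1_U$ satisfies $z\le h$ and $N_{[x,z]}(\Psi(z,\cdot))=z$.*

*(b) If $z\in[x,h]$ and $N_{[x,z]}(\Psi(z,\cdot))=z$, then $z\le v$.*

*The order-dual statements hold when the first variable has odd index.*

*Proof.* (a) Unfolding the first fixed point and applying Lem. 5 gives
$$v=N_{[x,h]}(\Psi(v,\cdot))=N_{[x,v]}(\Psi(v,\cdot)).\tag{3}$$
Let $\delta>0$ be the maximum of $v-x$, and let $U$ be the set where it is attained. For small $\eta$, the number $c=\delta-\eta$ is non-negative and $z\le v\le z+c$. Hence $\Psi(v,y)\le\Psi(z,y-c)+c$ for every tuple $y$. Fixed points are monotone and commute with translation by $c$, so (3) yields
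$$v\le N_{[x,z]}(\Psi(z,\cdot))+c .$$
On $U$ we have $v-c=z$. Outside $U$, the two ends of $[x,z]$ agree. This proves (a).

(b) By monotonicity, $z\le N_{[x,h]}(\Psi(z,\cdot))$. So $z$ is below the greatest fixed point $v$. ∎

### 3.2 Proof of Proposition 7

A *chain of level $j$* is a sequence $V\supseteq U_D\supseteq\dots\supseteq U_j$. Given scales $\eta=\eta_D>\dots>\eta_0>0$, put
$$z_{D+1}=x,\qquad z_i=z_{i+1}+(-1)^i\eta_i1_{U_i}.$$
Let $I_j$ be the interval with ends $z_{j+1}$ and $z_j$. The chain is *valid* if
$$N_{I_j}\bigl(F^p(z_D,\dots,z_j,\cdot)\bigr)=z_j .$$
By unfolding and Lem. 8(b), the chain $(U_D)$ is valid iff $U_D$ is $\eta$-stable.

**Choice of the scales.** We choose them so that the following holds in all the given systems:

> (∗) A chain of level $j\ge1$ is valid iff it has no valid extension by a non-empty set $U_{j-1}$.

For odd $j$, the vector $z_j$ is the lower end of $I_j$, and the first remaining variable has even index. So Lem. 8 gives (∗) once $\eta_{j-1}$ is small enough. The set provided by the lemma lies in $U_j$, because the ends of $I_j$ agree elsewhere. For even $j$, use the dual lemma.

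There are finitely many chains of level $j$, and their data depend only on $\eta_D,\dots,\eta_j$. We can therefore choose $\eta_{D-1},\dots,\eta_0$ in turn. Put $\gamma_i=\sum_{r=i}^D(-1)^r\eta_r$. These numbers satisfy (2).

**Boolean chains.** For $Y_D,\dots,Y_0\in\{0,1\}^V$, let $T(Y_D,\dots,Y_0)(u)=1$ if some labelling $\lambda$ admissible at $u$ satisfies, for every $t$,
$$\lambda(t)=D+1\quad\text{or}\quad Y_{\max(p(u),\lambda(t)^*)}(t)=1,$$
and let it be $0$ otherwise. Eve's winning region in the abstraction is $N_{[0,1]}(T)$, computed in $\{0,1\}^V$ [15].

Define *Boolean validity* as above, with $T$ in place of $F^p$, with $x=0$, and with all scales equal to $1$. Lemmas 5 and 8 hold on $\{0,1\}^V$, with $\eta=1$: in Lem. 8(a) one takes $z=v$, and the claim is (3). Consequently (∗) holds for Boolean validity. Moreover, the winning region is the union of the sets $U_D$ for which $(U_D)$ is Boolean valid.

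By (∗) and induction on the level, it remains to show that the two notions of validity agree at level $0$.

**Level zero.** Fix a chain of level $0$ and $u\in U_0$. The *depth* of $t$ is the least $i$ with $t\in U_i$, or $D+1$ if there is none. Let $\kappa(t)$ be the maximum of $p(u)$ and the depth of $t$. Then $z_{p(u)}=x+\gamma_\kappa$ and $z_0(u)=x(u)+\gamma_0$. So the validity condition at $u$ says exactly that $\kappa$ is admissible at $u$.

The Boolean vector of index $i$ equals $1$ at $t$ iff the maximum of $i$ and the depth of $t$ is even. So the Boolean condition at $u$ asks for an admissible $\lambda$ such that, for all $t$,
$$\lambda(t)=D+1\quad\text{or}\quad\max(\kappa(t),\lambda(t)^*)\text{ is even.}$$
If $\kappa(t)$ is even, this allows all odd labels and the even labels up to $\kappa(t)$. If $\kappa(t)$ is odd, it allows exactly the odd labels from $\kappa(t)$ upwards. By (2), in both cases it says that $\gamma_{\lambda(t)}\le\gamma_{\kappa(t)}$. As $F$ is monotone, such an admissible $\lambda$ exists iff $\kappa$ is admissible. ∎

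## 4 Counter games

**Definition 9.** A *counter game* $\mathcal C$ is a stochastic parity game with priorities $0,\dots,d$, where $d\ge2$ is even, and with counters $1,\dots,m$. Each counter is owned by one player. Each non-terminal state increments or resets at most one counter.

For $k\in\mathbb N^m$, a *configuration* is a pair $(s,c)$ with $0\le c\le k$. From it, the players play a round at $s$ and reach some $(t,c\cdot s)$. Here $c\cdot s$ results from the counter action of $s$, with counter $j$ incremented modulo $k_j+1$. The configuration is a *$j$-overflow* if $s$ increments counter $j$ and $c_j=k_j$.

We use two parity games on configurations.

- In the *strict game* $\mathcal C(k)$, an overflow is terminal and the owner of the counter loses. We write $\mathrm{val}_k(s)$ for the value of $(s,0)$. It is monotone in each $k_j$, and its iterated limit is the *limit value* of $\mathcal C$.
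- In the *recurrent game* $\mathcal R(k)$, the play continues, and a $j$-overflow has priority $\pi_j$. We set $\pi_j=d+2(m-j)+1$ if Eve owns counter $j$, and $\pi_j=d+2(m-j)+2$ otherwise.

Thus $D:=d+2m\ge\pi_1>\dots>\pi_m>d$. Whether a counter overflows infinitely often does not depend on its initial value. Hence the value of $(s,c)$ in $\mathcal R(k)$ depends only on $s$. Like the initialized formulas of [4], the recurrent game forgives finitely many missed deadlines.

### 4.1 From formulas to counters

Let $k^E$, respectively $k^A$, be obtained from $k$ by replacing $k_j$ with $2k_j+1$ for every counter of Eve, respectively Adam. The next lemma is the alternating-colour technique of [19], applied once per parameter.

**Lemma 10.** *From $\mathcal G$ and $\varphi$ one can build a counter game $\mathcal C$ of size $|\mathcal G|\cdot2^{2^{O(|\varphi|)}}$, with $d=2^{O(|\varphi|)}$, such that for all $k$:*

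1. *any probability that Eve can guarantee for $\varphi(k^A)$, she can guarantee in $\mathcal C(k)$;*
2. *any probability that she can guarantee in $\mathcal C(k)$, she can guarantee for $\varphi(k^E)$.*

*If $\mathcal G$ is turn-based, so is $\mathcal C$. If $\mathcal G$ is an MDP and $\varphi$ has only $\mathsf F$-parameters, then $\mathcal C$ is an MDP.*

*Proof.* For each $j$, add a proposition $\tau_j$, called a *tick*. The *$j$-window* of position $i$ is the set of $i'\ge i$ such that $[i,i')$ contains at most one tick $\tau_j$. Replace each $\mathsf F_{\le k_j}\psi$ with
$$\neg\tau_j\ \mathsf U\ \bigl(\psi\lor(\tau_j\land\mathsf X(\neg\tau_j\,\mathsf U\,\psi))\bigr),$$
which requires $\psi$ somewhere in the window. Replace each $\mathsf G_{\le k_j}\psi$ with the dual formula, which requires $\psi$ throughout the window. The resulting LTL formula $\varphi'$ has a deterministic parity automaton with $2^{2^{O(|\varphi|)}}$ states and $2^{O(|\varphi|)}$ priorities [21].

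Let $\mathcal C$ be the product of $\mathcal G$ with this automaton. Eve owns counter $j$ iff $k_j$ is an $\mathsf F$-parameter. Before each round, in intermediate states, the owner of each counter decides whether to tick. A tick resets the counter, and its absence increments it.

If counter $j$ never overflows, the $j$-window of $i$ is contained in $[i,i+2k_j+1]$. If its owner ticks exactly every $k_j+1$ steps, it never overflows and the window contains $[i,i+k_j]$.

For item 1, Eve ticks periodically and follows her strategy for $\varphi(k^A)$. If Adam overflows, she wins. Otherwise, the two inclusions and induction on the formula show that $\varphi(k^A)$ implies $\varphi'$.

For item 2, she privately simulates her strategy in $\mathcal C(k)$ against periodic ticks of Adam. A simulated play that she wins has no overflow and satisfies $\varphi'$. It therefore satisfies $\varphi(k^E)$. ∎

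So the limit value, and the answers to Problems 2 and 3, can be read from the games $\mathcal C(k)$.

### 4.2 Pumping in two-player games

A *layered game* is a finite turn-based game without probabilities, with priorities at most $D+1$ and with the counters above. Each vertex has a *layer* in $\{0,\dots,m\}$, and layers never increase along edges. Given $k$, an $i$-overflow at a vertex of layer $j$ is treated as follows. If $i\le j$, the play ends and the owner of the counter loses. If $i>j$, the additional priority $\pi_i$ is seen.

Put $M=(d+5m+4)!$. A vector $k$ is *$B$-separated* if
$$k_j\ge B\prod_{i<j}(k_i+1)\qquad\text{for all }j.$$

**Lemma 11.** *Consider a layered game in which at most $B/M$ vertices increment a counter. The winner from a vertex, with all counters at $0$, is the same for all $B$-separated $k$.*

*Proof.* We first define a game that does not mention $k$. A counter *diverges* on an infinite play if it is incremented infinitely often and reset finitely often. Let $j$ be the final layer of the play.

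- If some counter $i\le j$ diverges, the owner of the least such counter loses.
- Otherwise, the winner is given by the largest among the priorities seen infinitely often and the $\pi_i$ of the diverging counters.

This is a Muller condition on $d+5m+3$ colours: priorities, counter actions and layers. The winner has a strategy with at most $M$ memory states, by latest appearance records [18]. Assume that the winner is Eve, the other case being symmetric. We show that her strategy wins for every $B$-separated $k$.

Consider a consistent play, and a segment in which counter $i$ is incremented $k_i+1$ times without reset while no counter $h<i$ overflows. By separation, two of these increments occur with the same vertex, the same memory state, and the same values of all counters $h<i$. Repeating the cycle between them gives a play consistent with the strategy. On this play, *$i$ is the least diverging counter*. Indeed, each counter $h<i$ returns to its value without overflowing, so it is either reset on the cycle or not incremented there.

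Suppose that a consistent play ends with an overflow of a counter $i$ of Eve. All its vertices have layer at least $i$, so no counter $h\le i$ overflowed earlier. We obtain a cycle as above in a layer at least $i$. Its repetition loses the Muller game, a contradiction.

Suppose now that a consistent play is infinite, with final layer $j$, and that its largest recurring priority $e$ is odd. Counters $h\le j$ never overflow, so they do not diverge. Every diverging counter $h$ overflows infinitely often, so $\pi_h\le e$. If $e$ is a recurring vertex priority, the play itself loses the Muller game.

Otherwise $e=\pi_i$ for a counter $i>j$ of Eve that overflows infinitely often. The counters $h<i$ overflow only finitely often. A sufficiently late overflow of $i$ thus gives a cycle as above, with all vertex priorities at most $e$. Its repetition loses the Muller game, again a contradiction. ∎

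From now on, $n\ge1$ bounds the number of incrementing states of $\mathcal C$, and $K$ is the least $mnM$-separated vector. Writing $B=mnM$ and $P_j=\prod_{i\le j}(K_i+1)$, we have $2BP_j\le(2BP_{j-1})^2$. Hence $P_m\le(2B)^{2^m}$. For the game of Lem. 10, both $\mathcal C(K)$ and $\mathcal R(K)$ therefore have size $(|\mathcal G|+2)^{2^{O(|\varphi|)}}$.

## 5 Limit values and fair synthesis

This section proves two theorems.

**Theorem 12.** *Given $\mathcal G$, $\varphi$ and an ordering of the parameters, one can build, in time $(|\mathcal G|+2)^{2^{O(|\varphi|)}}$, a stochastic parity game with $2^{O(|\varphi|)}$ priorities whose value is*
$$\lim_{k_1\to\infty}\cdots\lim_{k_m\to\infty}\mathrm{val}(\mathcal G,\varphi(k)).$$
*This limit is a computable algebraic number. It is rational if $\mathcal G$ is turn-based.*

**Theorem 13.** *Fair synthesis is 2EXPTIME-complete. For a fixed formula it is solvable in polynomial time.*

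### 5.1 Limit values

**Proposition 14.** *The games $\mathcal R(k)$ have the same value vector $w\in[0,1]^S$ for all $nM$-separated $k$.*

*Proof.* Let $k,k'$ be $nM$-separated, with value vectors $w,w'$, and suppose that $w\not\le w'$. View both recurrent games as systems with $x(s,c)=w'(s)$. For $\mathcal R(k)$, the vector $N_{[x,1]}(F^p)$ is at least $w$, so it differs from $x$. By Lem. 8, there is a non-empty $\eta$-stable set for some $\eta>0$. Apply Prop. 7 to the two systems with this $\eta$.

At $(s,c)$, Eve may as well give the label $D+1$ to every configuration outside $S\times\{c\cdot s\}$. Her move is then a labelling $\lambda$ of $S$. For non-terminal $s$, it is admissible iff
$$\mathrm{Pre}_s(w'+\gamma_\lambda)\ge w'(s)+\gamma_0 .$$
For terminal $s$, no labelling is admissible. These conditions mention neither $c$ nor the bounds. So the two abstractions are one layered game, played with bounds $k$ and $k'$. All its layers are $0$, and it has at most $n$ incrementing vertices.

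With bounds $k$, Eve wins this game from some $(s,c)$. She then wins from $(s,0)$, since initial counter values are irrelevant in layer $0$. By Lem. 11, she also wins from $(s,0)$ with bounds $k'$. So $\mathcal R(k')$ has a non-empty $\eta$-stable set. Its value vector is $x$, which contradicts (1).

Thus $w\le w'$, and symmetry gives equality. ∎

**Proposition 15.** *The limit value of $\mathcal C$ is $w$.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. Assume that Eve owns counter $1$; the other case is dual.

For $b\in\mathbb N$, let $\mathcal C_b$ be the counter game on $S\times\{0,\dots,b\}$ that stores counter $1$ in its states and makes its overflows losing for Eve. Its counters are $2,\dots,m$, and it has at most $n(b+1)$ incrementing states. Let $L_b(s)$ be its limit value at $(s,0)$. We must show that the non-decreasing sequence $L_b$ tends to $w$.

By induction, $L_b$ is the value of the recurrent game of $\mathcal C_b$, for any $n(b+1)M$-separated bounds $l$. That game is $\mathcal R(b,l)$ with the $1$-overflows made losing. Hence $L_b\le w$ for $b\ge nM$.

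For the converse, fix $b=nM$ and such a vector $l$. The top priority $\pi_1$ of $\mathcal R(b,l)$ is odd, and it is carried exactly by the $1$-overflows. Let $g(y)$ be the value vector of the game in which each $1$-overflow $u$ is terminal with payoff $F(y)(u)$. By Thm. 4, $w$ is the least fixed point of $g$. The map $g$ is monotone and $1$-Lipschitz, so $g^r(0)$ tends to $w$.

We claim that $g^r(0)$ depends only on $(s,c_1)$ and is independent of $l$. Assume this for $r$. Then $g^{r+1}(0)$ is the value vector of a recurrent game over $S\times\{0,\dots,b\}$, whose terminal payoffs do not depend on $l$. Prop. 14 gives the claim for $r+1$.

By concatenating $r$ nearly optimal strategies, Eve secures $g^r(0)$, up to any positive error, even if the $r$-th overflow of counter $1$ is declared losing. Before that overflow, fewer than $r(b+1)$ increments have occurred since the last reset. So $g^r(0)(s,0)$ is at most the value of the recurrent game of $\mathcal C_{r(b+1)}$ with bounds $l$. By the claim, we may take $l$ separated enough for this larger game. This gives $g^r(0)(s,0)\le L_{r(b+1)}(s)$, and we let $r$ tend to infinity. ∎

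*Proof of Thm. 12.* By Lem. 10 and Prop. 15, the required game is $\mathcal R(K)$. Its value is first-order definable over the reals, hence algebraic and computable. Turn-based stochastic parity games with rational probabilities have rational values [8]. ∎

### 5.2 Fair synthesis

In a concurrent game, having value $1$ is weaker than winning almost surely. The following reduction bridges the two notions.

**Lemma 16.** *For every counter game $\mathcal C$ without terminal states, there is a counter game $\mathcal C'$ with the same incrementing states and with priorities at most $d+2$, such that for all $k$ and $s$, Eve wins $\mathcal C(k)$ almost surely from $(s,0)$ iff $(s,0)$ has value $1$ in $\mathcal C'(k)$.*

*Proof scheme.* Eve announces which actions she may use, and Adam may jump to any state that these actions make possible. This prevents her from taking small risks. Appendix B gives the full proof.

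*Proof of Thm. 13.* View $\mathcal C'(k)$ as a system with $x=0$, and take $\eta=1$. Let $U$ be its set of configurations of value $1$. By (1), every $1$-stable set lies in $U$.

Conversely, the values outside $U$ are at most $1-\beta$ for some $\beta>0$. An $\varepsilon$-optimal strategy from $U$ thus leaves $U$ with probability at most $\varepsilon/\beta$. So the values on $U$ remain $1$ when all other configurations are made losing. This says that $U$ is $1$-stable.

Apply Prop. 7 to $\mathcal C'(k)$ and $\mathcal C'(K)$, where $k$ is any $nM$-separated vector. As in Prop. 14, the two abstractions are one layered game, this time with all layers equal to $m$. Its priorities are at most $d+2\le D$. By Lem. 11 and Lem. 16, Eve wins $\mathcal C(k)$ almost surely from $(s,0)$ iff she wins $\mathcal C(K)$ almost surely from $(s,0)$.

By Lem. 10, it therefore suffices to solve $\mathcal C(K)$. Almost-sure winning in a concurrent parity game of size $N$ with $d$ priorities is decidable in time $N^{O(d)}$ [12]. This gives both upper bounds. Hardness holds already for LTL on MDPs [11]. ∎

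## 6 Exact thresholds

We now prove the main result.

**Theorem 17.** *Threshold synthesis is decidable.*

Theorem 12 settles every instance in which $q$ differs from the limit value. In the remaining case, we need the eventual sign of $\mathrm{val}_k(s)-w(s)$. Each counter may move the value slightly, in the direction that harms its owner. We remove the counters one at a time, and replace the effect of each with a small explicit change in terminal payoffs.

### 6.1 Removing one counter

Let $\mathcal C$ have limit value $w$, and assume that Eve owns counter $1$. Write $a^+=\max(a,0)$, and let $b\ge nM$ and $\eta\ge0$.

Define $\mathcal C[b,\eta]$ like the game $\mathcal C_b$ above, except that a $1$-overflow at $s$ pays $(w(s)-\eta)^+$. By Prop. 15, limit values are values of recurrent games, so freezing applies to them. In particular, $\mathcal C[b,0]$ has limit value $w$. The limit value of $\mathcal C[b,\eta]$ therefore lies between $(w-\eta)^+$ and $w$.

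Let $Z$ be the set of states of $\mathcal C[b,\eta]$ where this limit value equals $w$. Obtain $\mathcal C\langle b,\eta\rangle$ by also making every state outside $Z$ terminal, with payoff $(w-\eta)^+$. We call these states and the $1$-overflows the *exits*. If Adam owns counter $1$, the definitions are dual, with payoffs $\min(w+\eta,1)$.

**Lemma 18.**

1. *For every $b\ge nM$ and all small $\eta>0$, the limit value of $\mathcal C\langle b,\eta\rangle$ equals $w$ on $Z$.*
2. *Fix $s$, $q$ and $\bowtie$. For all large $b$ and then all small $\eta>0$, the value of $s$ in $\mathcal C$ is eventually $\bowtie q$ iff the value of $(s,0)$ in $\mathcal C\langle b,\eta\rangle$ is eventually $\bowtie q$.*

*Proof.* By duality, assume that Eve owns counter $1$. The set $Z$ grows as $\eta$ decreases, so it is constant on some interval $(0,\eta_0]$. Let $v$ be the limit value of $\mathcal C[b,\eta_0]$. Take $\eta\le\eta_0$ so small that $v<w-\eta$ outside $Z$.

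*Item 1.* The payoff of each exit lies between $v$ and $w$. Freezing the exits at $v$ gives limit value $v$, and freezing them at $w$ gives limit value $w$. These two vectors agree on $Z$.

*Item 2.* Let $l$ range over the bounds of counters $2,\dots,m$. Let $f(l)$ be the value of $(s,0)$ in the strict game of $\mathcal C\langle b,\eta\rangle$ with bounds $l$. We show that for some $b'$, eventually in $l$,
$$\mathrm{val}_{(b,\,l^A)}(s)\ \le\ f(l)\ \le\ \mathrm{val}_{(b+b',\,l^E)}(s).\tag{4}$$
This implies item 2. The first inequality gives the forward direction for large $b$, and the second gives the converse.

For the second inequality, choose $b'$ such that, eventually in $l$, we have $\mathrm{val}_{(b',l)}(t)\ge(w(t)-\eta)^+$ for every $t$. Eve plays nearly optimally for $f(l)$ until an exit $(t,c_1)$ is reached. She then starts a nearly optimal strategy for $\mathcal C(b',l)$ from $t$, using fresh counters set to $0$.

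In this second phase, each true counter is at least its fresh copy, and at most that copy plus its own value at the exit. So, with bounds $(b+b',l^E)$, Eve's counters overflow no earlier than their copies, and Adam's overflow no later. She therefore obtains at least the payoff of the exit, up to an arbitrarily small error. Plays that reach no exit pay her at least as much as they do for $f(l)$.

For the first inequality, note that the limit value of $\mathcal C_b$ is at most $v$. So, eventually in $l$, the strict game of $\mathcal C_b$ has value at most $(w-\eta)^+$ at every exit. Adam now uses the same two-phase strategy, with fresh copies of counters $2,\dots,m$ only. The enlarged bounds $l^A$ absorb the values of his counters at the exit. ∎

### 6.2 Removing all counters

Let $\mathcal C$ have no terminal state, and let $k$ be $mnM$-separated. Define
$$\mathcal C^0=\mathcal C,\qquad \mathcal C^j=\mathcal C^{j-1}\langle k_j,\eta_j\rangle .$$
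Let $w_j$ be the limit value of $\mathcal C^j$, viewed as a function on configurations.

We say that $\eta_1>\dots>\eta_m>0$ are *suitable* for $k$ if each $\eta_j$ is small enough for Lem. 18(1), and is smaller than every positive entry of $w_{j-1}$ and of $1-w_{j-1}$. In that case, the *offset*
$$\theta_j(s,c)=w_j(s,c)-w(s)$$
is $0$, or $-\eta_i$ for a counter $i\le j$ of Eve, or $\eta_i$ for a counter $i\le j$ of Adam.

A configuration with non-zero offset is terminal, and it keeps its offset at later stages. A terminal configuration with offset $0$ is either an overflow of Eve with $w(s)=0$, or an overflow of Adam with $w(s)=1$.

**Lemma 19.** *If $\eta_1,\dots,\eta_m$ are suitable for both $k$ and $K$, then $w_m(s,0)$ is the same in the two constructions.*

*Proof.* By induction on $j$, we build a layered game with layers at most $j$ and with at most $jn$ incrementing vertices. For every state $t$ and every $\theta\in\{0,\pm\eta_1,\dots,\pm\eta_m\}$, it contains a vertex called the *test* "$\theta_j\ge\theta$ at $t$". We require the following, for both bound vectors and all counter values $c$:

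> Eve wins from this test with counter values $c$ iff $\theta_j(t,c)\ge\theta$.

Lem. 11, applied to the tests of stage $m$, then proves the statement.

For $j=0$, the tests are winning or losing sinks. Let $j\ge1$, and suppose that Eve owns counter $j$. Passing from $\theta_{j-1}$ to $\theta_j$ only turns some zeros into $-\eta_j$. Hence the only new test is "$\theta_j\ge0$".

**A description by stable sets.** View the recurrent game of $\mathcal C^{j-1}[k_j,\eta_j]$, with bounds $k_{j+1},\dots,k_m$, as a system with $x=(w_{j-1}-\eta_j)^+$. By Prop. 15, its value vector $v$ is the limit value of that counter game, so $x\le v\le w_{j-1}$. Let $U$ be the set where $v=w_{j-1}>0$.

By (1), every $\eta_j$-stable set lies in $U$. Conversely, Lem. 18(1) gives $w_j=x+\eta_j1_U$. By Lem. 5, the recurrent game of $\mathcal C^j$ keeps this value when it is truncated to $[x,w_j]$. Its equations differ from those of our system only where the two ends of this interval agree. So $U$ is $\eta_j$-stable.

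Apply Prop. 7 to this system and to its counterpart for $K$. In both, Eve wins the abstraction exactly on $U$. Admissibility now depends on the counters, but only through the offsets $\theta_{j-1}$ of the successors. We let Eve announce these offsets, and use the earlier tests to check her announcements.

**The new layer.** Add a copy of each state $s$ in layer $j$, with the priority and counter action of $s$. There, Eve assigns to each $t\in S$ one of the following:

- a non-zero offset $\theta=\pm\eta_i$ with $i<j$, *worth* $w(t)+\theta$;
- a label $i\in\{0,\dots,D+1\}$, *worth* $(w(t)-\eta_j)^++\gamma_i$.

The vector $y$ of worths must satisfy $\mathrm{Pre}_s(y)\ge(w(s)-\eta_j)^++\gamma_0$.

Adam then picks $t$. If $t$ carries an offset $\theta$, the play goes to the test "$\theta_{j-1}\ge\theta$ at $t$". If $t$ carries a label $i$, Adam may go to the test "$\theta_{j-1}\ge0$ at $t$". When $i\ne D+1$, he may instead go to the new copy of $t$, through a vertex of priority $i^*$.

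We claim that, from a configuration with $\theta_{j-1}=0$, this game has the same winner as the abstraction. At an overflow of a counter $i\le j$, the owner loses in both games, by the description of the terminal payoffs above. Note also that a configuration with non-zero offset is an immediate win for Eve in the abstraction, and that the label $D$ is worth exactly its payoff there.

Given a winning strategy in the abstraction, Eve announces every non-zero offset truthfully and keeps her other labels. No worth decreases, and she wins all the tests.

Conversely, the announcements of a winning strategy in the new game pass all the tests. Convert them into labellings as follows.

- If $t$ has non-zero true offset, give it the label $D$. Its worth does not decrease. Indeed, either Eve announced an offset that is at most the true one, or she announced a label and the true offset is positive, hence larger than $\eta_j$.
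- If $t$ has true offset $0$ and Eve announced an offset, that offset is below $-\eta_j$. Give $t$ the label $D+1$. Again its worth does not decrease.
- Otherwise keep her label.

The resulting labelling is admissible. Each move of Adam against it either loses at once or is available in the new game. This proves the claim.

**The new test.** We have $\theta_j(t,c)\ge0$ iff one of the following holds:

- $w(t)=0$;
- $\theta_{j-1}(t,c)\ge\eta_j$;
- $\theta_{j-1}(t,c)\ge0$, and Eve wins from the new copy of $t$.

This is a positive combination of games already built, so it defines the required test. Eve chooses a disjunct and Adam a conjunct.

If Adam owns counter $j$, exchange the players, replace each payoff $a$ with $1-a$, and add $1$ to all priorities. Perform the construction with $D+2$ in place of $D$, and then undo the exchange. A resulting priority $-1$ can be replaced with $0$. The new layer has priorities at most $D+1$, as required. ∎

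### 6.3 The decision procedure

*Proof of Thm. 17.* Let $\mathcal C$ be the game of Lem. 10, with initial state $s$. We must decide whether $\mathrm{val}_k(s)\bowtie q$ holds eventually.

Consider the construction of Section 6.2 for the computable vector $K$, with $\eta_1,\dots,\eta_m$ as real variables. There are finitely many possibilities for the sets $Z$. By Prop. 15, every limit value involved is the value of an explicit parity game. So Thm. 4 yields a first-order formula $\chi(\eta_1,\dots,\eta_m)$ over the reals that expresses $w_m(s,0)\bowtie q$. The algorithm returns the truth value of
$$\exists\delta_1>0\ \forall\eta_1\in(0,\delta_1)\ \cdots\ \exists\delta_m>0\ \forall\eta_m\in(0,\delta_m):\ \chi(\eta_1,\dots,\eta_m).\tag{5}$$

A definable subset of $\mathbb R$ is a finite union of intervals. Hence, if (5) is false, the same sentence with $\neg\chi$ in place of $\chi$ is true. In both cases, $\chi$ has the truth value of (5) whenever each $\eta_j$ is small enough given the previous ones.

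Now choose $k_1,\eta_1,k_2,\eta_2,\dots,k_m,\eta_m$, in this order.

- Take $k_j$ large enough for separation, and for Lem. 18(2) applied to $\mathcal C^{j-1}$.
- Take $\eta_j$ small enough for that lemma, for suitability with respect to both $k$ and $K$, and for the previous paragraph.

Each requirement depends only on earlier choices.

The game $\mathcal C^m$ has no counter, so its value is its limit value. After $m$ applications of Lem. 18(2), the property $\mathrm{val}_k(s)\bowtie q$ holds eventually iff $w_m(s,0)\bowtie q$ in the construction for the chosen bounds. By Lem. 19, this is equivalent to $\chi(\eta_1,\dots,\eta_m)$, and hence to (5). ∎

**Corollary 20.** *Threshold synthesis for Prompt LTL on MDPs is 2EXPTIME-complete. For a fixed formula it is solvable in polynomial time.*

*Proof.* Here $m=1$ and $\mathcal C$ is an MDP. By the procedure above, the answer is positive iff $w(s)>q$, or $w(s)\bowtie q$ and $(s,0)\in Z$.

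Parity MDPs have optimal strategies. So, for $\eta>0$, we have $(s,0)\in Z$ iff some optimal strategy of $\mathcal C[K_1,0]$ almost surely avoids the overflows with $w>0$. This condition does not depend on $\eta$, so we may take $\eta=1$.

It remains to compute the values of two parity MDPs, $\mathcal R(K)$ and $\mathcal C(K)$. This takes time polynomial in their size [8]. Hardness follows from [11], with $q=1$. ∎

## 7 Discussion and conclusion

**Weak semantics.** Busatto-Gaston et al. [4] also consider a semantics in which each run has its own bound. For Prompt LTL on an MDP, the optimal probability under that semantics equals our limit value, by continuity of measure and an exchange of two suprema. Thm. 12 therefore computes it in doubly exponential time. With an adversary the two semantics differ, as their example shows, and we make no claim about the weak one.

**The limit of decidability.** The only restriction on formulas is that no parameter bounds both $\mathsf F$ and $\mathsf G$. It cannot be dropped. Without it, the existence of bounds that give positive probability is undecidable already for Markov chains [5], by a reduction based on [1].

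**Future work.** We have not determined the complexity of the general threshold problem, since our procedure calls the theory of the reals. Our bounds for Markov chains are inherited from MDPs and may not be tight. Finally, Prop. 7 does not mention counters. It may transfer other results from two-player games to concurrent stochastic games, such as bounds on window lengths.

## A Proof of Lemma 5

By order duality, it suffices to raise the lower end. Let $I=[x,h]$, $J=[x',h]$ and $v=N_I(\Psi)$, with $x\le x'\le v$. We use induction on the number of variables. If there is none, then $N_J(\Psi)=\max(x',v)=v$.

Otherwise, put $g(y)=N_I(\Psi(y,\cdot))$ and $g'(y)=N_J(\Psi(y,\cdot))$. For $y\ge v$ we have $g(y)\ge g(v)=v\ge x'$, so $g'(y)=g(y)$ by induction.

Let $v'=N_J(\Psi)$. By monotonicity, $v'\ge v$. Hence $v$ and $v'$ are both fixed points of both maps. If the first fixed point is a least one, this gives $v'\le v$ by minimality of $v'$. If it is a greatest one, it gives $v'\le v$ by maximality of $v$. ∎

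## B Proof of Lemma 16

In $\mathcal C'$, each state $s$ keeps its priority and counter action. At $s$, Eve announces a non-empty set $R$ of her actions. Adam then has two options.

- He lets the round of $\mathcal C$ be played, with Eve restricted to $R$.
- He *jumps*, through a state of priority $d+2$, to any state that has positive probability under some action of $R$ and some action of his own.

All other new states have priority $0$, and no new state acts on a counter. Fix $k$. For a set $Z$ of configurations of $\mathcal C(k)$, an action is *$Z$-safe* if it leads into $Z$ with probability $1$ against every action of Adam.

**From almost-sure winning to value 1.** Let $Z$ be Eve's almost-sure region in $\mathcal C(k)$. An almost-surely winning strategy uses only $Z$-safe actions at the histories that can occur under it. In $\mathcal C'(k)$, Eve announces the set of all $Z$-safe actions, follows such a strategy, and restarts after each jump. The play stays in $Z$. If there are infinitely many jumps, she wins by the priority $d+2$. Otherwise she wins almost surely after the last jump.

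**From value 1 to almost-sure winning.** Now let $Z$ be the set of configurations of $\mathcal C(k)$ that have value $1$ in $\mathcal C'(k)$. The others have value at most $1-\beta$, for some $\beta>0$.

Against an opponent who never jumps, an $\varepsilon$-optimal strategy from $Z$ announces an unsafe action with probability at most $\varepsilon/\beta$. Otherwise Adam could defeat its guarantee by jumping out of $Z$ at the first such announcement. Hence, in $\mathcal C(k)$ restricted to $Z$ and to $Z$-safe actions, every configuration has value $1$.

We conclude with the standard restarting argument. In the restricted game, Eve plays a strategy that guarantees $3/4$. Whenever the probability that it guarantees after the current history falls below $1/2$, she starts a new such strategy. If an attempt is abandoned with probability $a$, then $3/4\le(1-a)+a/2$, so $a\le1/2$. Almost surely, therefore, some attempt is never abandoned. During that attempt, the conditional probability of winning under its strategy stays at least $1/2$. By Lévy's zero-one law, almost every such play is winning. ∎
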